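# A short proof of the Bleher–Chinburg obstruction theorem for complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher and Chinburg described the obstruction to lifting a complex of $A[[G]]$-modules along a square-zero extension, and the set of all lifts, by means of a change-of-rings spectral sequence. We prove their results in full from adjunction and one identity: if $c$ lifts the differential, then the cochain $\theta=rd-cr$ has coboundary $-c^2r$. The proof needs no lemma transporting lifts along homotopy equivalences and no criterion for an extension to be a lift.

## 1. Introduction

### The theorems

Let $G$ be a profinite group. Let $A'\to A$ be a surjection of complete local commutative Noetherian rings whose kernel $J$ satisfies $J^2=0$. Put $B'=A'[[G]]$ and $B=A[[G]]$.

Modules are pseudocompact, maps are continuous, and tensor products are completed. Complexes and graded modules are bounded above. We write $\mathcal D(B)$ and $\mathcal D(B')$ for the derived categories, $\operatorname{Ext}_B$ and $\operatorname{Ext}_{B'}$ for their Ext groups, and $\operatorname{inf}:\operatorname{Ext}_B\to\operatorname{Ext}_{B'}$ for inflation.

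Let $Z$ be a bounded complex of $B$-modules in degrees $\le 0$ whose terms are topologically flat over $A$, and put $N=J\otimes_AZ$. This includes the setting of [BC, Hypothesis 2].

A *lift* of $Z$ is an object $K\in\mathcal D(B')$ together with an isomorphism $A\otimes^{\mathbf L}_{A'}K\to Z$ in $\mathcal D(B)$. Isomorphisms of lifts must respect this isomorphism. These are the "quasi-lifts" and "local isomorphisms" of [BC]. There $K$ is also required to have finite Tor dimension over $A'$, but this is automatic. Indeed, $S\otimes^{\mathbf L}_{A'}K\cong S\otimes_AZ$ for every $A$-module $S$, and every $A'$-module is an extension of two $A$-modules.

Let $\mathcal T_q$ be the complex with terms $\operatorname{Tor}_q^{A'}(Z^i,A)$. Then $\mathcal T_0=Z$, and there is a canonical isomorphism $\iota:\mathcal T_1\to N$. The spectral sequence of [BC], whose definition we recall in §5, is
$$E_2^{p,q}=\operatorname{Ext}^p_B(\mathcal T_q,N)\ \Longrightarrow\ \operatorname{Ext}^{p+q}_{B'}(Z,N).$$
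Here $q\geq0$, but $p$ may be negative, so the filtration step $F^0\subset\operatorname{Ext}^1_{B'}(Z,N)$ can be a proper subgroup. There is an exact sequence
$$0\to E_\infty^{1,0}\to F^0\xrightarrow{\ \varphi\ }E_\infty^{0,1}\to0,$$
where $E_\infty^{0,1}$ is a quotient of $\ker(d_2:E_2^{0,1}\to E_2^{2,0})$.

**Theorem 1** ([BC, Theorem 3.11]). *Let $\omega=d_2(\iota)\in\operatorname{Ext}_B^2(Z,N)$.*

1. *$Z$ has a lift if and only if $\omega=0$.*
2. *If $\omega=0$, the isomorphism classes of lifts are in bijection with $\varphi^{-1}([\iota])$. Hence they form a principal homogeneous space for $E_\infty^{1,0}$.*
3. *If $\omega=0$, then $E_2^{p,0}=E_\infty^{p,0}$ for all $p$.*

An *extension* will mean an exact sequence $0\to X\to E\to Z\to0$ of complexes of $B'$-modules with $JX=0$. It has a class $e(E)\in\operatorname{Ext}^1_{B'}(Z,X)$ and a Tor connecting map $f_E:\mathcal T_1\to X$. We omit shifts when composing morphisms.

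**Theorem 2** ([BC, Theorem 3.8]).

1. *$F^0$ is the set of classes $h\,e(E)$, where $E$ is an extension and $h:X\to N$ is an isomorphism in $\mathcal D(B)$.*
2. *The subgroup $E_\infty^{1,0}$ consists of the classes obtained in this way with $JE=0$.*
3. *$\varphi(h\,e(E))=[hf_E]$.*

### Earlier proofs

For modules, the theory goes back to Illusie [Il, IV.3.1]. For complexes, an obstruction and a torsor structure were obtained in various settings by Inaba [In], Lowen [Lo], Lieblich [Li] and Huybrechts–Thomas [HT]; see also [St]. There are $\infty$-categorical treatments in [Lu, §16.2], [LO] and [Ba]. The only proof I know of the full statements above is that of [BC], which builds on ideas of Gabber and Illusie.

The difficulty is that a lift is given only up to quasi-isomorphism. The elementary proofs deal with this in one of two ways.

* One can lift the differential of a fixed resolution. One must then transport an arbitrary lift to that resolution. This is Lowen's "crude lifting lemma"; in [BC, §3.1] a versal deformation is invoked instead.
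* One can construct an extension of $Z$ by $N$. One must then recognize when it is a lift. This is Gabber's lemma [BC, Lemma 3.21]; compare [HT, §3].

Bleher and Chinburg prove the theorems by the second route. They match it with the spectral sequence by computations in a triple complex [BC, §§3.5–3.6], and compare it with the first route separately [BC, §3.9].

### What is new

The new contribution is the proof, which uses neither of these lemmas. It rests on three observations.

1. Inflation always kills the class of $c^2$, while the existence of a lift makes inflation injective. So this class is the obstruction, and its independence of choices need not be checked.
2. The classes of the differentials $c$ with $c^2=0$ fill a coset in $\operatorname{Ext}^1_{B'}(Z,N)$. Any lift is annihilated by exactly one element of this coset. This classifies the lifts.
3. The cochain $\theta$ that proves the first observation also computes $d_2(\iota)$, the extension classes and $\varphi$.

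The first two observations already give the classical obstruction and torsor theorem in this setting, with no spectral sequence (Proposition 5). The third gives an exact formula for $\omega$ (Corollary 7), whereas [BC, Proposition 3.13] is stated only up to automorphisms of $Z$ and $N$.

Several ingredients are borrowed. Correcting a lifted differential is classical. The complex $\overline U$ of §3 and the pushout in §6 come from the construction of Illusie and Gabber. Adjunction is used in [BC] to prove Theorem 1(3), and in [LO, §2] to compare two lifts. No deformation-theoretic result from these sources is assumed.

## 2. Conventions and adjunction

Write $\overline M=A\otimes_{A'}M=M/JM$. "Free" means topologically free, that is, a product of copies of the ring. We use the following standard facts [Ga, Br].

* Pseudocompact modules form an abelian category. Free modules are projective, and every module is a quotient of a free one.
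* Topologically flat $A$-modules are the same as projective ones, and likewise for $A'$.
* Projective $B'$-modules are projective over $A'$, and projective $B$-modules are projective over $A$. In particular, $JK=J\otimes_A\overline K$ for a projective $B'$-module $K$.

For a graded map $g$ of degree $n$ between complexes, put $\partial g=dg-(-1)^ngd$. The cone of a chain map $u:X\to E$ is $E\oplus X[1]$, with differential $(y,x)\mapsto(dy+ux,-dx)$. The class of an extension is given by the two projections
$$e(E):\quad Z\xleftarrow{\ \sim\ }\operatorname{Cone}(X\to E)\longrightarrow X[1].$$

In §§2–5, $Z$ may be any complex of $B$-modules in degrees $\le0$.

If $K$ is a complex of projective $B'$-modules and $X$ is a complex of $B$-modules, then $\operatorname{Hom}^\bullet_{B'}(K,X)=\operatorname{Hom}^\bullet_B(\overline K,X)$. Hence
$$\operatorname{Ext}^p_{B'}(K,X)=\operatorname{Ext}^p_B(\overline K,X).\tag{1}$$
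We may therefore regard a lift as a morphism $v:K\to Z$ in $\mathcal D(B')$ whose adjoint $A\otimes^{\mathbf L}_{A'}K\to Z$ is an isomorphism. Isomorphisms of lifts are then isomorphisms over $Z$.

**Lemma 3.** *Let $v:K\to Z$ be a lift.*

*(a) For every $p$ and every complex $X$ of $B$-modules, the map*
$$\operatorname{Ext}^p_B(Z,X)\to\operatorname{Ext}^p_{B'}(K,X),\qquad\alpha\mapsto\operatorname{inf}(\alpha)\,v,$$
*is bijective. In particular, inflation is injective on $\operatorname{Ext}^p_B(Z,X)$.*

*(b) If $v':K'\to Z$ is a lift and $v=v'g$ in $\mathcal D(B')$, then $g$ is an isomorphism.*

*Proof.* Take $K$ and $K'$ to be complexes of projectives, and $g$ to be a chain map. Part (a) is (1) combined with $\overline K\cong Z$.

In (b), $\overline g$ is a quasi-isomorphism of complexes of projective $B$-modules, hence a homotopy equivalence. So $J\otimes_A\overline g:JK\to JK'$ is one too. By the five lemma, $g$ is a quasi-isomorphism. ∎

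## 3. The identity

Choose a termwise surjective chain map $\epsilon:P_0\to Z$ from a complex of projective $B'$-modules. Put
$$T=\ker\epsilon,\qquad U=\operatorname{Cone}(T\to P_0)=P_0\oplus T[1],\qquad \pi=(\epsilon,0):U\to Z.$$
Then $\pi$ is a quasi-isomorphism. We also write $\pi$ for the induced map $\overline U\to Z$. The Tor sequence identifies
$$\mathcal T_1=\ker(\overline T\to\overline{P_0})=JP_0/JT,$$
so $\mathcal T_1[1]$ is a subcomplex of $\overline U$. In these terms $\iota(jp)=j\otimes\epsilon(p)$ for $j\in J$ and $p\in P_0$.

Let $X$ be a complex of $B$-modules. A *pre-extension* is an exact sequence of graded $B'$-modules
$$0\to X\to E\xrightarrow{\ a\ }Z\to0,$$
together with an endomorphism $c$ of $E$ of degree one that restricts to $d_X$ and induces $d_Z$. It has a termwise connecting map $f_E:\mathcal T_1\to X$, and it is an extension when $c^2=0$.

In general $c^2$ kills $X$ and takes values in $X$. Thus
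$$c^2=wa$$
for a unique map $w:Z\to X$ of degree two. Since $c$ commutes with $c^2$, we have $\partial w=0$.

**Lemma 4.** *Choose a graded $B'$-linear map $r:P_0\to E$ with $ar=\epsilon$. Extend it by zero to $U$, and put*
$$\theta=r\,d_U-c\,r.$$
*Then $\theta$ defines a map $\overline U\to X$ of degree one, and*
$$\partial\theta=-w\pi,\qquad\theta|_{\mathcal T_1}=f_E.$$
*In particular $\operatorname{inf}[w]=0$. If $c^2=0$, then $\theta=e(E)\pi$ as morphisms $U\to X[1]$ in $\mathcal D(B')$.*

*Proof.* Since $ar=\pi$ is a chain map, $a\theta=0$. So $\theta$ takes values in $X$, and it factors through $\overline U$ because $JX=0$. Next,
$$\partial\theta=c(rd_U-cr)+(rd_U-cr)d_U=-c^2r=-w\pi.$$
As $\pi:U\to Z$ is a quasi-isomorphism, this gives $\operatorname{inf}[w]=0$.

On the summand $T[1]$, the map $\theta$ is $r|_T:T\to X$. In each degree, $r$ maps the sequence $0\to T\to P_0\to Z\to0$ to the given one. Naturality of connecting maps gives $\theta|_{\mathcal T_1}=f_E$.

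If $c^2=0$, then $(r,\theta):U\to\operatorname{Cone}(X\to E)$ is a chain map. Its two projections are $\pi$ and $\theta$, which proves the last claim. ∎

## 4. Existence and classification of lifts

In this section $Z$ is a complex of free $B$-modules. Choose a graded free $B'$-module $Y$ with $\overline Y=Z$, and let $a:Y\to Z$ be the projection. By projectivity, $d_Z$ lifts to an endomorphism $c$ of $Y$ of degree one.

Then $(Y,c)$ is a pre-extension of $Z$ by the complex $JY=J\otimes_AZ$. Write $c^2=wa$ as before. If $c^2=0$, then $a:(Y,c)\to Z$ is visibly a lift. In that case we denote the extension class by $\eta_c$, so that there is a distinguished triangle
$$JY\to(Y,c)\xrightarrow{\ a\ }Z\xrightarrow{\ \eta_c\ }JY[1].\tag{2}$$

**Proposition 5.**

*(a) $Z$ has a lift if and only if $[w]=0$ in $\operatorname{Ext}^2_B(Z,JY)$. In that case $c$ can be chosen with $c^2=0$.*

*(b) Suppose that $c^2=0$, and put $\Phi=\eta_c+\operatorname{inf}\operatorname{Ext}^1_B(Z,JY)$. For each lift $v:K\to Z$ there is exactly one $\eta\in\Phi$ with $\eta v=0$. The rule $v\mapsto\eta$ is a bijection from the isomorphism classes of lifts onto $\Phi$.*

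*Proof.* The lifts of $d_Z$ to $Y$ are the maps $c-ba$, where $b:Z\to JY$ has degree one. Using the same $r$ in Lemma 4 for all of them, we have
$$(c-ba)^2=(w-\partial b)a,\qquad\theta_{c-ba}=\theta_c+b\pi.\tag{3}$$

(a) By Lemma 4, $\operatorname{inf}[w]=0$. If a lift exists, Lemma 3(a) therefore gives $[w]=0$. Conversely, if $[w]=0$, then $w=\partial b$ for some $b$, because $Z$ is a complex of projectives. By (3), $c-ba$ has square zero.

(b) By (3), $c-ba$ has square zero exactly when $b$ is a cocycle. In that case (3) and Lemma 4 give
$$\eta_{c-ba}=\eta_c+\operatorname{inf}[b].\tag{4}$$
Thus $\Phi$ is exactly the set of classes $\eta_{c'}$ with $c'^2=0$.

Let $v$ be any lift. By Lemma 3(a), the equation $\eta_cv+\operatorname{inf}(\alpha)v=0$ has exactly one solution $\alpha$. So $\eta$ exists and is unique, and it depends only on the isomorphism class of $v$.

By (2), the lift $(Y,c')$ is sent to $\eta_{c'}$, so the rule is surjective. If $v$ is sent to $\eta_{c'}$, then $v$ factors through $(Y,c')\to Z$, again by (2). By Lemma 3(b), $v$ is isomorphic to the lift $(Y,c')$. So the rule is injective. ∎

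## 5. Reading the spectral sequence

We recall the definition of the spectral sequence ([EGA, Chap. 0, §11.7], [BC, §3.3]). Here $N$ may be any bounded complex of $B$-modules.

Choose a projective resolution
$$\cdots\xrightarrow{\ \delta\ }P_1\xrightarrow{\ \delta\ }P_0\xrightarrow{\ \epsilon\ }Z\to0$$
in the abelian category of complexes of $B'$-modules in degrees $\le0$. Each $P_q$ has projective terms, and $\mathcal T_q=H_q(\overline{P_\bullet})$. Use this $P_0$ to define $U$.

Take a Cartan–Eilenberg resolution of $\overline{P_\bullet}$ and totalize it for each fixed $q$. This gives a complex of complexes $(M_\bullet,\delta)$ mapping to $\overline{P_\bullet}$. By the definition of such a resolution, the maps
$$M_q\to\overline{P_q},\qquad\delta M_{q+1}\to\delta\overline{P_{q+1}},\qquad H_q(M_\bullet)\to\mathcal T_q\tag{5}$$
are quasi-isomorphisms whose sources are complexes of projective $B$-modules in degrees $\le 0$.

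Let $P$ and $M$ be the total complexes, with differential $\delta+(-1)^qd$ on the $q$-th piece. Put $L=\operatorname{Hom}_B^\bullet(M,N)$. The quasi-isomorphisms $M\to\overline P$ and $P\to Z$, together with (1), give
$$H^n(L)=\operatorname{Ext}^n_B(\overline P,N)=\operatorname{Ext}^n_{B'}(Z,N).\tag{6}$$
An element $g\in L^n$ has components $g_q:M_q\to N$ of degree $n-q$. The spectral sequence is that of the filtration
$$F^pL^n=\{g: g_q=0\text{ for }q>n-p\}.$$
This filtration is finite in each degree, because $N$ is bounded. If $g\in F^pL^{p+q}$ and $\partial g\in F^{p+2}L$, then the class of $g$ in $E_2^{p,q}$ is the map that $g_q$ induces on $H_q(M_\bullet)$. The differential $d_2$ sends this class to the class of $\partial g$.

In [BC] the differential on $L^n$ is $(-1)^{n+1}\partial$. It has the same cocycles and coboundaries as $\partial$, and equals $\partial$ on $L^1$.

For a morphism $\kappa:\overline U\to N[1]$ in $\mathcal D(B)$, let $\langle\kappa\rangle\in\operatorname{Ext}^1_{B'}(Z,N)$ be the composite
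$$Z\xrightarrow{\ \pi^{-1}\ }U\to\overline U\xrightarrow{\ \kappa\ }N[1].$$

**Lemma 6.**

*(a) The edge map $E_2^{p,0}\twoheadrightarrow E_\infty^{p,0}\subset\operatorname{Ext}^p_{B'}(Z,N)$ is inflation.*

*(b) $F^0$ is the set of classes $\langle\kappa\rangle$, and $\varphi\langle\kappa\rangle=[\kappa|_{\mathcal T_1}]$.*

*(c) If $\theta:\overline U\to N$ has degree one and $\partial\theta=x\pi$ for a cocycle $x:Z\to N$ of degree two, then $d_2(\theta|_{\mathcal T_1})=[x]$.*

*Proof.* (a) The cocycles in $F^pL^p$ are the chain maps $M\to N[p]$ that factor through $H_0(M_\bullet)$, which is a projective resolution of $Z$. So the edge map is composition with $\overline P\to Z$. Under (6), this is inflation.

(b) Consider the quotient $C=\operatorname{Cone}(M_1/\delta M_2\to M_0)$ of $M$. Its terms are projective, since $M_1/\delta M_2$ is an extension of $\delta M_1$ by $H_1(M_\bullet)$. Likewise $U$ is a quotient of $P$, and $\overline T=\overline{P_1}/\delta\overline{P_2}$. By (5), the induced map $C\to\overline U$ is a quasi-isomorphism.

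A cocycle $g\in F^0L^1$ has $g_q=0$ for $q\ge2$ and satisfies $g_1\delta=0$. So these cocycles are exactly the chain maps $C\to N[1]$, and they represent exactly the morphisms $\kappa:\overline U\to N[1]$. Under (6), the class of $g$ is $\langle\kappa\rangle$. Its image under $\varphi$ is represented by the restriction of $g_1$ to $H_1(M_\bullet)$, that is, by $\kappa|_{\mathcal T_1}$.

(c) The pullback of $\theta$ to $M$ lies in $F^0L^1$. Its coboundary is the pullback of $x$, which lies in $F^2L^2$. The claim is now the definition of $d_2$. ∎

## 6. Proofs of the theorems

### Proof of Theorem 2

The proof works for any $Z$ and $N$ as in §5.

Given $(E,h)$, Lemma 4 provides a chain map $\theta:\overline U\to X[1]$ with $h\,e(E)=\langle h\theta\rangle$ and $\theta|_{\mathcal T_1}=f_E$. By Lemma 6(b), the class $h\,e(E)$ lies in $F^0$ and $\varphi$ sends it to $[hf_E]$. This proves part 3 and one inclusion in part 1.

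For the other inclusion, take a class $\langle\kappa\rangle\in F^0$. Write $\kappa=s^{-1}\theta$, where $s:N\to X$ is a quasi-isomorphism of complexes of $B$-modules and $\theta:\overline U\to X[1]$ is a chain map. The components $\theta_0:P_0\to X$ and $\theta_1:T\to X$ have degrees one and zero, and satisfy
$$d\theta_0+\theta_0d=0,\qquad d\theta_1+\theta_0|_T=\theta_1d.$$
Form the termwise pushout
$$E=(X\oplus P_0)/\{(\theta_1t,-t):t\in T\},\qquad c(x,p)=(dx-\theta_0p,\ dp).$$
The second equation shows that $c$ is well defined, and the first shows that $c^2=0$. So $E$ is an extension of $Z$ by $X$. With $r(p)=(0,p)$ we find
$$(rd_U-cr)(p,t)=(\theta_0p,\ t)=(\theta_0p+\theta_1t,\ 0).$$
Thus the cochain of Lemma 4 is $\theta$, and $\langle\kappa\rangle=s^{-1}e(E)$. This proves part 1.

By Lemma 6(a), $E_\infty^{1,0}$ is the image of inflation. If $JE=0$, then $h\,e(E)$ is defined in $\mathcal D(B)$, so it lies in this image. Conversely, write $\alpha\in\operatorname{Ext}^1_B(Z,N)$ as $s^{-1}b$ with a chain map $b:Z\to X[1]$, and apply the construction above to $\theta=b\pi$. Then $\operatorname{inf}\alpha=s^{-1}e(E)$. Since $\theta_1=0$, the graded module $E$ is $X\oplus Z$, so $JE=0$. This proves part 2. ∎

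### Proof of Theorem 1

Choose a free resolution $\rho:Q\to Z$ in degrees $\le0$, and keep $N$ fixed. The map $\rho$ lifts to the resolutions of §5, so it induces a morphism from the spectral sequence of $(Z,N)$ to that of $(Q,N)$.

Both $Q$ and $Z$ are complexes of projective $A$-modules, so $\rho$ is a homotopy equivalence over $A$. It therefore remains a quasi-isomorphism after applying the additive functors $\operatorname{Tor}_q^{A'}(-,A)$ and $J\otimes_A-$ termwise. Hence the morphism of spectral sequences is an isomorphism from $E_2$ on, and also on the finitely filtered abutments. It carries $\iota$ to $h\iota_Q$, where $h$ is the quasi-isomorphism
$$h=J\otimes\rho:J\otimes_AQ\to N.$$
Composition with $\rho$ identifies lifts of $Q$ with lifts of $Z$. So we may work with $Q$.

Choose $Y$, $c$ and $w$ for $Q$ as in §4. The connecting map $f_Y$ sends $jp$ to $j\,r(p)$, which is the element $j\otimes\epsilon(p)$ of $JY=J\otimes_AQ$. So $f_Y=\iota_Q$. Lemma 4 and Lemma 6(c), applied to $h\theta$, now give
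$$\omega=d_2(h\iota_Q)=-h[w].\tag{7}$$
Since $h$ is an isomorphism in $\mathcal D(B)$, part 1 is Proposition 5(a).

Suppose that $\omega=0$, and choose $c$ with $c^2=0$. By Theorem 2 for $(Q,N)$, the class $h\eta_c$ lies in $F^0$ and $\varphi(h\eta_c)=[\iota]$. The kernel of $\varphi$ is the image of inflation, so
$$\varphi^{-1}([\iota])=h\eta_c+\operatorname{inf}\operatorname{Ext}_B^1(Q,N)=h\Phi.$$
Thus part 2 is Proposition 5(b).

Finally, a lift exists, so inflation is injective in every degree by Lemma 3(a). By Lemma 6(a), the surjections $E_2^{p,0}\to E_\infty^{p,0}$ are then isomorphisms. This is part 3. ∎

### Consequences

By (2), the lift attached to $\eta\in\varphi^{-1}([\iota])$ is the morphism $K\to Z$ in a distinguished triangle
$$N\to K\to Z\xrightarrow{\ \eta\ }N[1].$$
Equivalently, it is the middle term of any extension representing $\eta$. So our bijection is the one constructed in [BC]. By Theorem 2(1), every lift is isomorphic to such a middle term, which is [BC, Lemma 3.9].

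We also obtain the comparison of the two obstruction theories in [BC].

**Corollary 7.** *Fix any $Q$ and $Y$ as above, and identify Ext groups by means of $\rho$ and $h$.*

*(a) For every lift $c$ of $d_Q$ to $Y$, one has $\omega=-[c^2]$. In particular, $[c^2]$ is independent of all choices.*

*(b) Every lift of $Z$ is isomorphic to $(Y,c)$ for some $c$ with $c^2=0$.*

*(c) The classes of two such lifts satisfy $\eta_{c'}-\eta_c=-\operatorname{inf}[c'-c]$.*

*Proof.* Part (a) is (7), part (b) was shown in the proof of Proposition 5, and part (c) is (4). ∎

Huybrechts and Thomas obtain the same formula as in (a) for their obstruction class [HT, §3].
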